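\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\later}{{\blacktriangleright}}
\newcommand{\iFOL}{\mathbf{iFOL}_{\blacktriangleright}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\M}{\mathcal{M}_P}
\newcommand{\gP}{\overline{P}}
\newcommand{\ty}{\operatorname{ty}}
\newcommand{\Lem}{\operatorname{Lem}}
\newcommand{\fix}{\mathsf{fix}\,}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\cupk}{\vdash^{k}_{\mathrm{CUP}}}

\title{Coinduction in Order\\[4pt]
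\large Completeness and a Strict Hierarchy for Corecursive Proof Search with Horn Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coinductive uniform proofs (CUP) are known to be sound for an intuitionistic logic with the later modality, and both calculi are known to be sound for complete Herbrand models. We prove converses to these results. For every program, CUP with one cut proves exactly the atoms that the modal logic proves by L\"ob induction on modality-free formulae, and this holds order by order. For well-kinded programs with heads in the format of Haskell instance declarations, CUP with one cut is complete for the Herbrand model, and a lemma of the order of the kinds suffices. This bound is optimal at every order, because a proof of order $k$ in either calculus yields a derivation generated by a recursion scheme of order $k$. Without kinds, no effective calculus is sound and complete.
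\end{abstract}

\section{Introduction}

Under the coinductive reading, a logic program $P$ accepts every atom that has a derivation of finite or infinite depth. These atoms form the \emph{greatest complete Herbrand model} $\M$. A proof system for this model has to replace infinite derivations by finite arguments. Basold, Komendantskaya and Li~\cite{BKL} proposed two such systems: the goal-directed \emph{coinductive uniform proofs} (CUP), and an intuitionistic first-order logic $\iFOL$ with the later modality $\later$. Their main results say that CUP proofs translate into $\iFOL$, and that both systems are sound for $\M$. Two examples from type class inference show what soundness leaves undecided.

\paragraph{A program that needs a lemma.}
The equality instances for integers and for the nested data type of bushes correspond to the clauses
\[
\sy{eq}(\sy{int}),\qquad
\forall x.\ \sy{eq}(x)\land\sy{eq}(\sy{bush}(\sy{bush}(x)))\to\sy{eq}(\sy{bush}(x)).
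\]
Resolution for $\sy{eq}(\sy{bush}(\sy{int}))$ produces ever larger goals. The remedy of Fu et al.~\cite{FKSP,FKH} is to prove the Horn clause $\forall x.\,\sy{eq}(x)\to\sy{eq}(\sy{bush}(x))$ by coinduction, and then to use it as a lemma, that is, in a cut.

\paragraph{A program that needs more than Horn lemmas.}
Consider the declarations
\begin{verbatim}
  newtype B a   = B a
  newtype T g a = T (g (g a))
  newtype F g   = F (g (F (T g)))
\end{verbatim}
With a binary symbol $\cdot$ for type application, their instances for a class $p$ become
\begin{equation}\label{eq:run}
\begin{aligned}
\kappa_B&:\ \forall x.\ p(x)\to p(B\cdot x),\\
\kappa_T&:\ \forall g\,x.\ p(g\cdot(g\cdot x))\to p(T\cdot g\cdot x),\\
\kappa_F&:\ \forall g.\ p(g\cdot(F\cdot(T\cdot g)))\to p(F\cdot g).
\end{aligned}
\end{equation}
The atom $p(F\cdot B)$ lies in $\M$. We will see that it follows from a lemma with nested implications, and from no collection of coinductively proved Horn clauses. This raises three problems.

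\textbf{Problem 1. Can the translation into $\iFOL$ be reversed?}
The question is left open in~\cite[Sec.~4]{BKL}, where the missing ingredient is identified as a cut rule for CUP.

\textbf{Problem 2. For which programs are the calculi complete?}
Loop detection is complete for regular derivations~\cite{DAZ}. Beyond these, lemmas have been sought by heuristics~\cite{FKSP,KRB}, with no guarantee that a suitable one exists.

\textbf{Problem 3. How complex does a lemma have to be?}
Komendantskaya, Rozplokhas and Basold~\cite{KRB} showed that cut cannot be eliminated from a coinductive sequent calculus close to CUP. Their example needs only the lemma $\forall x.\,p(x)$, so it leaves open whether some simple class of lemmas always suffices.

\subsection*{From Soundness to Completeness}

We measure formulae by their \emph{order}, the depth to which implications are nested on the left. Horn clauses have order at most $1$. A program is \emph{kinded} if its clauses have the shape of well-kinded, single-parameter instance declarations with arbitrary contexts (Definition~\ref{def:kinded}). Both examples above are kinded. We write $\gP$ for $P$ with $\later$ placed on every premise.

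\begin{theorem}\label{thm:main}
For a program $P$, a closed atom $A$ and $k\ge1$, consider these statements.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $A$ is provable in CUP with one cut, on a coinduction goal of order at most $k$.
\item $A$ is provable from $\gP$ in $\iFOL$, with the L\"ob rule applied only to $\later$-free formulae of order at most $k$.
\item $A$ is provable from $\gP$ in $\iFOL$, with the L\"ob rule applied only to formulae of order at most $k$.
\item $A$ has a derivation generated by a recursion scheme of order at most $k$.
\item $A$ holds in $\M$.
\end{enumerate}
They are related as follows.
\begin{enumerate}
\item For all $P$ and $A$, we have $\textup{(a)}\Leftrightarrow\textup{(b)}\Rightarrow\textup{(c)}\Rightarrow\textup{(d)}\Rightarrow\textup{(e)}$.
\item If $P$ and $A$ are kinded of order at most $k$, then all five statements are equivalent.
\item For every $k$, there are kinded $P$ and $A$ of order $k+1$ that satisfy \textup{(e)} but not \textup{(d)}.
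\item There is a program that meets every condition on kinded programs except that it admits no kinds, and for which the finite atoms in $\M$ are not recursively enumerable.
\end{enumerate}
\end{theorem}

For atoms, the results of~\cite{BKL} give $\textup{(a)}\Rightarrow\textup{(b)}\Rightarrow\textup{(e)}$ and $\textup{(c)}\Rightarrow\textup{(e)}$. Parts 2 and 3 show that the order of lemmas induces a strict hierarchy in both calculi. In particular, no bound on the order of cut formulae is compatible with a reverse translation.

Section~\ref{sec:cup} defines CUP with cut, and Section~\ref{sec:reverse} proves the reverse translation. Section~\ref{sec:herbrand} proves the sharper soundness statement $\textup{(c)}\Rightarrow\textup{(d)}$, then completeness, and finally parts 3 and 4. One case of Problem~1 remains open: we do not know whether (c) implies (a), even with a larger order, when the program is not kinded and the L\"ob formulae contain $\later$.

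\subsection*{Originality of the contribution}

To our knowledge, the reverse translation, the completeness of CUP with cut, and the hierarchy of lemmas are new. Two ingredients come from higher-order model checking. The lemmas in the completeness proof are Kobayashi's intersection types~\cite{Kob}, read as formulae, and the lower bound uses the hierarchy theorem of Kartzow and Parys~\cite{KP}. What we add is that these types have guarded uniform proofs, and that proofs in $\iFOL$ give rise to recursion schemes with no increase of order.

\section{Preliminaries: Terms, Formulae and Derivations}

We fix finite non-empty sets $\Sigma$ of first-order function symbols and $\Pi$ of predicates, over a base type $\iota$. \emph{Terms} are the guarded terms of~\cite{BKL}. These are simply typed $\lambda$-terms that may contain closed, productive fixed point terms such as $\fix x.\,\sy{scons}(0,x)$. Conversion by $\beta$-reduction and unfolding of fixed points is written $\equiv$.

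We use the following facts from~\cite[Secs.~2 and~5.1]{BKL}. Terms are closed under substitution. Each closed term $M:\iota$ denotes a finite or infinite $\Sigma$-tree $\sem M$. Convertible terms denote the same tree, and $\sem{f(\vec M)}=f(\sem{\vec M})$. Note also that every type has a closed term, since $\Sigma\neq\emptyset$.

\emph{Formulae} are built from atoms $p(\vec M)$ and $\top$ with $\land,\lor,\to,\forall,\exists$ and $\later$. Those built with $\land,\to,\forall$ alone are the \emph{coinduction goals}. We let both calculi instantiate quantifiers with arbitrary terms, and we treat eigenvariables as variables. In~\cite{BKL}, CUP instantiates only with guarded base terms. The proofs built in Section~\ref{sec:complete} obey this restriction.

\begin{definition}
Atoms and $\top$ have \emph{order} $0$, and
\begin{align*}
\ord(\varphi\to\psi)&=\max\{\ord\varphi+1,\ord\psi\}, & \ord(\forall x.\varphi)&=\ord(\later\varphi)=\ord\varphi,\\
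\ord(\varphi\land\psi)&=\max\{\ord\varphi,\ord\psi\}, & \ord(\exists x.\varphi)&=\ord\varphi+2,\\
\ord(\varphi\lor\psi)&=\max\{\ord\varphi,\ord\psi\}+2.
\end{align*}
The order of a simple type or kind is defined by the same clauses, with $\times$ treated like $\land$.
\end{definition}

The values for $\lor$ and $\exists$ are those of their encodings in Lemma~\ref{lem:negative}.

\begin{definition}
A \emph{program} $P$ is a finite set of named Horn clauses
\[
\kappa:\ \forall\vec y.\ B_1\land\dots\land B_m\to H\qquad(m\ge0)
\]
over finite first-order terms. We regard $\kappa$ as a tree symbol of rank $m$. \emph{Ground} atoms and instances are formed with finite or infinite $\Sigma$-trees.

A \emph{derivation} of a ground atom $a$ is a finite or infinite tree of clause names whose nodes can be labelled by ground atoms as follows. The root carries $a$, and each node and its children carry the head and the premises of a ground instance of the clause at that node. The model $\M$ consists of the ground atoms that have a derivation. A closed atom $A$ \emph{holds} in $\M$ if $\sem A\in\M$.
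\end{definition}

This $\M$ is the greatest fixed point of the immediate consequence operator, as in~\cite{BKL}.

\begin{definition}
We write $\Delta\vdash\varphi$ for derivability in intuitionistic natural deduction with conversion. The logic $\iFOL$ adds the rules
\[
\frac{\Delta\vdash_\later\varphi}{\Delta\vdash_\later\later\varphi}\ \text{(Next)}\qquad
\frac{\Delta\vdash_\later\later(\varphi\to\psi)}{\Delta\vdash_\later\later\varphi\to\later\psi}\ \text{(Mon)}\qquad
\frac{\Delta,\later\varphi\vdash_\later\varphi}{\Delta\vdash_\later\varphi}\ \text{(L\"ob)}.
\]
We call $\varphi$ in the last rule a \emph{L\"ob formula} of the proof. The set $\gP$ contains the formula $\forall\vec y.\,\later B_1\land\dots\land\later B_m\to H$ for each clause of $P$.
\end{definition}

\section{Coinductive Uniform Proofs with Cut}\label{sec:cup}

A CUP proof of a closed coinduction goal $\varphi$ assumes $\varphi$ and sets out to prove the guarded goal $\langle\varphi\rangle$. The guard is pushed through $\land$, $\forall$ and $\to$, and antecedents become hypotheses on the way. At an atom, the guard is removed by resolving against a clause of $P$. The premises of that clause then receive ordinary uniform proofs, in which all hypotheses may be used.

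From hypotheses that are coinduction goals, a coinduction goal has a uniform proof exactly when it is intuitionistically derivable~\cite{MNPS}. Indeed, uniform proofs are the long normal natural deductions, and conversion does not interfere with normalisation because it preserves the logical shape of a formula. We can therefore describe CUP as follows.

\begin{definition}\label{def:cup}
A \emph{coinductive lemma} is a closed coinduction goal of the form
\[
\lambda=\forall\vec z.\ \gamma_1\to\dots\to\gamma_n\to A\qquad(n\ge0),
\]
where $A$ is an atom. Let $X$ be a set of closed coinduction goals. We say that $\lambda$ is \emph{guarded by $X$} if some instance $B_1\land\dots\land B_m\to H$ of a clause of $P$ satisfies
\[
H\equiv A\qquad\text{and}\qquad P,X,\gamma_1,\dots,\gamma_n\vdash B_j\quad\text{for all }j.
\]
Let $G_k(X)$ be the set of coinductive lemmas of order at most $k$ that are guarded by $X$. We write $P\cupk\varphi$ if there is a finite set $\Phi\subseteq G_k(\Phi)$ with $P,\Phi\vdash\varphi$.
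\end{definition}

Variables of the instance that are not among $\vec z$ can be replaced by closed terms. So $\lambda$ is guarded by $X$ exactly when CUP proves $\langle\lambda\rangle$ from the hypotheses $X$. If $\emptyset\ne\Phi\subseteq G_k(\Phi)$, then CUP proves $\bigwedge\Phi$. Conversely, take a goal of order at most $k$ that CUP proves. Distributing $\forall$ and $\to$ over $\land$ and moving quantifiers to the front turns it into an equivalent set $\Phi\subseteq G_k(\Phi)$. Thus $P\cupk A$ is statement (a) of Theorem~\ref{thm:main}.

Further cuts add nothing. If $\Phi\subseteq G_k(\Phi)$ and $\Phi'\subseteq G_k(\Phi\cup\Phi')$, then $\Phi\cup\Phi'\subseteq G_k(\Phi\cup\Phi')$. Nor does it help to add a proved Horn lemma to the program, as is done in~\cite{BKL}. Whenever that lemma is used to remove a guard, we can insert its own guarded proof, which starts with a clause of $P$.

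\begin{example}\label{ex:run}
For the program~\eqref{eq:run}, put $\mu(g)=\forall y.\,p(y)\to p(g\cdot y)$, and let $\Phi$ consist of
\[
\mu(B),\qquad \forall g\,y.\ \mu(g)\to p(y)\to p(T\cdot g\cdot y),\qquad \forall g.\ \mu(g)\to p(F\cdot g).
\]
These lemmas are guarded by $\Phi$, using $\kappa_B$, $\kappa_T$ and $\kappa_F$ respectively. For the third, assume $\mu(g)$. The second lemma gives $\mu(T\cdot g)$, the third then gives $p(F\cdot(T\cdot g))$, and $\mu(g)$ yields the premise of $\kappa_F$. Hence $P\vdash^2_{\mathrm{CUP}}p(F\cdot B)$.
\end{example}

\begin{example}
Lemmas of order $2$ need not be true in $\M$. For $P=\{q\to p\}$, the lemma $(p\to q)\to p$ is guarded by itself, but it is false in $\M=\emptyset$. Cuts on such lemmas are still sound for atomic conclusions, by Theorems~\ref{thm:reverse} and~\ref{thm:sound} below.
\end{example}

\section{Coinductive Uniform Proofs and Intuitionistic Logic}\label{sec:reverse}

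We now prove $\textup{(a)}\Leftrightarrow\textup{(b)}$, for conclusions that need not be atomic.

\begin{theorem}\label{thm:reverse}
Let $k\ge1$, and let $\varphi$ be a closed coinduction goal of order at most $k$. Then $P\cupk\varphi$ if and only if $\gP\vdash_\later\varphi$ has a proof whose L\"ob formulae are $\later$-free and of order at most $k$.
\end{theorem}

The other formulae in the $\iFOL$ proof are unrestricted, and applications of (L\"ob) may be nested and may occur under arbitrary assumptions. For the new direction, we first remove $\lor$ and $\exists$. We then interpret the proof in a Kripke model made of unfinished CUP proofs.

\begin{lemma}\label{lem:negative}
A proof of $\gP\vdash_\later\varphi$ as in Theorem~\ref{thm:reverse} can be turned into one without $\lor$ and $\exists$ whose L\"ob formulae are coinduction goals of order at most $k$.
\end{lemma}

\begin{proof}
We use the Russell--Prawitz encoding with atomic instantiation, cf.~\cite{FF}. For formulae $\chi_i$ and possibly empty lists of variables $\vec y_i$, put
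\[
E(\vec y_1.\chi_1,\dots,\vec y_n.\chi_n)=\bigwedge_{p\in\Pi}\forall\vec x.\ \Bigl(\bigwedge_i\forall\vec y_i.\,\chi_i\to p(\vec x)\Bigr)\to p(\vec x),
\]
where $\vec x$ is fresh. Let $(-)^\circ$ fix atoms and $\top$, commute with $\land,\to,\forall$, and satisfy
\[
(\chi\lor\psi)^\circ=E(\chi^\circ,\psi^\circ),\qquad(\exists y.\chi)^\circ=E(y.\chi^\circ),\qquad(\later\chi)^\circ=E(\later\chi^\circ).
\]
This translation commutes with substitution and conversion. It fixes coinduction goals, and it maps each $\later$-free formula to a coinduction goal of the same order. Every translated formula is generated by the grammar
$N::=\top\mid A\mid N\land N\mid\forall x.N\mid\chi\to N$, where $\chi$ is arbitrary.

The formula $E=E(\vec y_1.\chi_1,\dots,\vec y_n.\chi_n)$ follows from any instance of any $\chi_i$. It can also be eliminated into every $N$ in which the $\vec y_i$ are not free:
\[
E,\ \ \forall\vec y_1.\,\chi_1\to N,\ \ \dots,\ \ \forall\vec y_n.\,\chi_n\to N\ \vdash\ N .
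\]
For an atom $N=p(\vec M)$, instantiate $\vec x$ with $\vec M$. The other cases follow by induction on $N$, using the introduction rule of the main connective.

These two facts derive the translated rules for $\lor$ and $\exists$. They also derive the translations of (Next) and (Mon) from the original rules, and $\gP{}^{\,\circ}$ from $\gP$. Finally, $\later\chi^\circ$ implies $(\later\chi)^\circ$, so the translation of (L\"ob) for $\chi$ follows from (L\"ob) for $\chi^\circ$.
\end{proof}

\begin{definition}
A \emph{world} is a triple $w=(\Gamma,X,Y)$ of finite sets of coinduction goals such that the members of $\Gamma$ have order less than $k$, the members of $Y$ are closed, and $X\subseteq Y$. Worlds are ordered by componentwise inclusion, and $w^+=(\Gamma,Y,Y)$. For a coinduction goal $\psi$, we write $w\vdash\psi$ if
\[
\text{there is a finite }\Phi\subseteq G_k(\Phi\cup Y)\text{ such that }P,\Phi,X,\Gamma\vdash\psi .
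\]
\end{definition}

Here $\Gamma$ holds the local hypotheses. The set $X$ holds the coinduction hypotheses that may be used now, and $Y$ those that may be used after the next resolution step. The relation $w\vdash\psi$ is monotone in $w$. Witnesses $\Phi$ are closed under finite unions, so the relation is closed under intuitionistic inference. This includes generalisation over variables that are not free in $\Gamma$.

We write $\forall(\Gamma\to\psi)$ for the universal closure of $\gamma_1\to\dots\to\gamma_n\to\psi$, where $\Gamma=\{\gamma_1,\dots,\gamma_n\}$.

\begin{lemma}\label{lem:worlds}
Let $w=(\Gamma,X,Y)$ be a world.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $B_1\land\dots\land B_m\to H$ is an instance of a clause and $w^+\vdash B_j$ for all $j$, then $w\vdash H$.
\item If $\xi$ is a closed coinduction goal and $(\emptyset,X,Y\cup\{\xi\})\vdash\xi$, then $(\emptyset,X,Y)\vdash\xi$.
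\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose one $\Phi\subseteq G_k(\Phi\cup Y)$ with $P,\Phi,Y,\Gamma\vdash B_j$ for all $j$. The lemma $\lambda=\forall(\Gamma\to H)$ has order at most $k$ and is guarded by $\Phi\cup Y$. So $\Phi\cup\{\lambda\}$ witnesses $w\vdash H$.

(ii) Let $\Phi\subseteq G_k(\Phi\cup Y\cup\{\xi\})$ and $P,\Phi,X\vdash\xi$. Since $X\subseteq Y$, the formula $\xi$ is derivable from $P\cup\Phi\cup Y$. It is therefore redundant as a hypothesis, and $\Phi\subseteq G_k(\Phi\cup Y)$.
\end{proof}

We define forcing for possibly open formulae without $\lor$ and $\exists$. The clauses for $\top$ and $\land$ are the usual ones, and
\begin{align*}
w\Vdash A&\iff w\vdash A,\\
w\Vdash\psi\to\chi&\iff\text{every $v\ge w$ that forces $\psi$ forces $\chi$},\\
w\Vdash\forall x.\psi&\iff w\Vdash\psi[M/x]\text{ for all, possibly open, terms $M$ of the type of $x$},\\
w\Vdash\later\psi&\iff w^+\Vdash\psi.
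\end{align*}
The map $w\mapsto w^+$ is monotone, so forcing is monotone in $w$. It is also invariant under conversion.

\begin{lemma}\label{lem:truth}
If $\psi$ is a coinduction goal of order at most $k$, then $w\Vdash\psi$ if and only if $w\vdash\psi$.
\end{lemma}

\begin{proof}
We use induction on the number of connectives and quantifiers. Atoms, $\top$ and $\land$ are immediate. Let $w=(\Gamma,X,Y)$.

Let $\psi=\psi_1\to\psi_2$. Suppose that $w\vdash\psi$ and that $v\ge w$ forces $\psi_1$. Then $v\vdash\psi_1$, hence $v\vdash\psi_2$, and so $v\Vdash\psi_2$. Conversely, suppose that $w\Vdash\psi$. Since $\ord\psi_1<k$, the triple $v=(\Gamma\cup\{\psi_1\},X,Y)$ is a world. It derives $\psi_1$, so it forces $\psi_1$ and hence $\psi_2$. Thus $v\vdash\psi_2$, which gives $w\vdash\psi$.

Let $\psi=\forall x.\psi_1$. If $w\vdash\psi$, then $w$ derives, and so forces, every instance of $\psi_1$. If $w\Vdash\psi$, we instantiate $x$ with a fresh variable, apply the induction hypothesis and generalise.
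\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
The direction from CUP to $\iFOL$ is the translation of~\cite{BKL}. We repeat it to record the order. Let $\Phi\subseteq G_k(\Phi)$ and $P,\Phi\vdash\varphi$, and put $\xi=\bigwedge\Phi$. By (Next), $\gP$ proves $P$. For a lemma in $\Phi$, in the notation of Definition~\ref{def:cup}, we have $\gP,\vec\gamma\vdash_\later\xi\to B_j$. Rules (Next) and (Mon) give $\gP,\vec\gamma,\later\xi\vdash_\later\later B_j$, and the clause in $\gP$ then gives $A$. Hence $\gP,\later\xi\vdash_\later\xi$. One application of (L\"ob) proves $\xi$, and $\varphi$ follows.

For the converse, take a proof as provided by Lemma~\ref{lem:negative}. We show by induction, for each of its sequents $\Delta\vdash_\later\psi$ and each substitution $\theta$, that every world that forces $\Delta\theta$ forces $\psi\theta$. The intuitionistic rules are treated as in any Kripke model. Rule (Next) is valid because $w\le w^+$. Rule (Mon) is valid because $w\le v$ implies $w^+\le v^+$.

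Consider (L\"ob) with premise $\Delta,\later\psi\vdash_\later\psi$, and let $w=(\Gamma,X,Y)$ force $\Delta\theta$. Put
\[
\xi=\forall(\Gamma\to\psi\theta),\qquad v=(\Gamma,X,Y\cup\{\xi\}).
\]
Then $v^+\vdash\psi\theta$, so $v\Vdash\later\psi\theta$ by Lemma~\ref{lem:truth}. Since $v\ge w$, the induction hypothesis gives $v\Vdash\psi\theta$, and hence $v\vdash\psi\theta$. Discharging $\Gamma$ and generalising yields $(\emptyset,X,Y\cup\{\xi\})\vdash\xi$. By Lemma~\ref{lem:worlds}(ii), $(\emptyset,X,Y)\vdash\xi$. Therefore $w\vdash\psi\theta$, and so $w\Vdash\psi\theta$.

By Lemma~\ref{lem:worlds}(i), every world forces $\gP$. So $(\emptyset,\emptyset,\emptyset)$ forces $\varphi$, and by Lemma~\ref{lem:truth} it derives $\varphi$. This is the statement $P\cupk\varphi$.
\end{proof}

\section{Herbrand Models, Soundness and Completeness}\label{sec:herbrand}

\subsection{Soundness for Derivations Generated by Recursion Schemes}

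The soundness theorem of~\cite{BKL} says that a provable atom has some derivation. We show that the derivation can be taken from a class of trees determined by the order of the proof.

\begin{definition}
Consider simple types over a base type $o$, and a ranked alphabet of \emph{terminals}, where rank $m$ means type $o\to\dots\to o\to o$ with $m$ arguments. A \emph{recursion scheme} has finitely many typed \emph{nonterminals}, among them a start symbol $S:o$. Each nonterminal has one rule $F\,\vec x=t_F$, where $t_F:o$ is an applicative term over terminals, nonterminals and $\vec x$. The \emph{order} of the scheme is the largest order of the type of a nonterminal.

We interpret $o$ as the complete partial order $\mathcal T$ of finite and infinite partial trees, and function types by continuous functions. The scheme \emph{generates} the value of $S$ in the least solution of its rules. This tree is also the limit of outermost rewriting from $S$.
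\end{definition}

By a \emph{$\lambda Y$-term} we mean a simply typed term with finite products, terminals, and least fixed point operators $Y_\rho:(\rho\to\rho)\to\rho$. The next lemma is the usual passage from such terms to schemes, cf.~\cite{SW}. We include the argument because we bound only the types of the fixed points.

\begin{lemma}\label{lem:scheme}
Let $k\ge1$, and let $e:o$ be a closed $\lambda Y$-term that uses $Y_\rho$ only with $\ord\rho\le k$. Then its value is generated by a scheme of order at most $k$.
\end{lemma}

\begin{proof}
Every type is definably isomorphic to a finite product of product-free types of no greater order. By Beki\'c's rule, a least fixed point in a product is expressible by nested fixed points in the factors. So we may assume that each $\rho$ is product-free.

Treat the $Y_\rho$ as constants and pass to the $\beta$-normal $\eta$-long form. By the subformula property, no pairs or projections remain. Every subterm of type $o$ is now a terminal, a variable, or a term $Y_\rho(\lambda f.\lambda\vec x.t)$, applied to arguments of order less than $k$. Call the variables $f$ \emph{recursive}, and all other bound variables \emph{ordinary}. Ordinary variables have order less than $k$.

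For each subterm $Y_\rho(\lambda f.\lambda\vec x.t)$, let $\vec z$ list the ordinary variables in scope. Introduce a nonterminal with the rule $F\,\vec z\,\vec x=t$, and replace both the subterm and the occurrences of $f$ by $F\,\vec z$. Lift every remaining abstraction $\lambda\vec x.t$ with $t:o$ in the same way, and let the rule for $S$ be what remains of $e$. This is lambda lifting, which preserves the least solution. All parameters are ordinary variables, so all nonterminals have order at most $k$.
\end{proof}

\begin{theorem}\label{thm:sound}
Let $k\ge1$ and let $A$ be a closed atom. If $\gP\vdash_\later A$ has a proof whose L\"ob formulae have order at most $k$, then $\sem A$ has a derivation generated by a scheme of order at most $k$.
\end{theorem}

\begin{proof}
We take the clause names as terminals and use realisability indexed by ordinals. For a set $I$ of pairs of a tree in $\mathcal T$ and a ground atom, let $D(I)$ consist of the pairs $(\kappa(d_1,\dots,d_m),h)$ such that $\kappa$ has a ground instance $b_1\land\dots\land b_m\to h$ with $(d_j,b_j)\in I$ for all $j$. Put $I_\alpha=\bigcap_{\beta<\alpha}D(I_\beta)$, so that $I_0$ contains all pairs. This sequence decreases to the greatest fixed point of $D$. If $(d,a)$ lies in that fixed point, then choosing instances from the root downwards shows that $d$ is a derivation of $a$.

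Assign types to formulae by $|\top|=1$, by $|B|=o$ for atoms $B$, and by
\begin{gather*}
|\varphi\land\psi|=|\varphi|\times|\psi|,\qquad|\varphi\to\psi|=|\varphi|\to|\psi|,\qquad|\forall x.\varphi|=|\exists x.\varphi|=|\later\varphi|=|\varphi|,\\
|\varphi\lor\psi|=(|\varphi|\to o)\to(|\psi|\to o)\to o .
\end{gather*}
Then $\ord|\varphi|\le\ord\varphi$. Let $\sy{in}_i\,s=\lambda f_1f_2.\,f_i\,s$. For every type $\rho$ there is a $Y$-free term $\sy{case}_\rho$ with $\sy{case}_\rho(\sy{in}_i\,s,f_1,f_2)=f_i\,s$. It is application at type $o$, and it is defined pointwise at function types and componentwise at products.

For a closed formula $\varphi$ and an element $r$ of type $|\varphi|$, we define $r\Vdash_\alpha\varphi$. It always holds for $\top$, it is componentwise for $\land$, and otherwise
\begin{align*}
r\Vdash_\alpha B&\iff(r,\sem B)\in I_\alpha,\\
r\Vdash_\alpha\varphi_1\lor\varphi_2&\iff r=\sy{in}_i\,s\text{ and }s\Vdash_\alpha\varphi_i\text{ for some $i$ and $s$},\\
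r\Vdash_\alpha\varphi\to\psi&\iff s\Vdash_\beta\varphi\text{ implies }r\,s\Vdash_\beta\psi,\text{ for all $\beta\le\alpha$ and all $s$},\\
r\Vdash_\alpha\forall x.\varphi&\iff r\Vdash_\alpha\varphi[M/x]\text{ for all closed terms }M,\\
r\Vdash_\alpha\exists x.\varphi&\iff r\Vdash_\alpha\varphi[M/x]\text{ for some closed term }M,\\
r\Vdash_\alpha\later\varphi&\iff r\Vdash_\beta\varphi\text{ for all }\beta<\alpha .
\end{align*}
This relation is downward closed in $\alpha$ and invariant under conversion.

To a proof of $\Delta\vdash_\later\varphi$ we assign a $\lambda Y$-term $e:|\varphi|$, with one free variable for each member of $\Delta$. We claim that, for every closing substitution $\theta$ and every $\alpha$, the term $e$ maps realisers of $\Delta\theta$ at $\alpha$ to a realiser of $\varphi\theta$ at $\alpha$. The claim is proved along with the assignment, by induction on the proof.
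\begin{itemize}
\item The propositional rules are interpreted by pairing, projection, abstraction, application, $\sy{in}_i$ and $\sy{case}$. The quantifier rules and conversion leave the term unchanged, except that $\exists$-elimination passes on the realiser of the existential formula. In each case the claim is immediate from the definition.
\item Rules (Next) and (Mon) leave the term unchanged. For (Next), use downward closure. For (Mon), let $r\Vdash_\alpha\later(\varphi\to\psi)$ and $s\Vdash_\beta\later\varphi$ with $\beta\le\alpha$. Then $r\,s\Vdash_\gamma\psi$ for every $\gamma<\beta$, as required.
\item Rule (L\"ob) turns $e$ into $Y_{|\varphi|}(\lambda x.e)$. Let $f$ be the value of $\lambda x.e$ at the given realisers, and let $r=f\,r$ be its least fixed point. If $\beta\le\alpha$ and $r$ realises $\varphi\theta$ at all $\gamma<\beta$, then $r\Vdash_\beta\later\varphi\theta$, and so $r=f\,r\Vdash_\beta\varphi\theta$. By induction on $\beta$, we get $r\Vdash_\alpha\varphi\theta$.
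\end{itemize}

The member of $\gP$ that comes from a clause $\kappa$ is realised at every ordinal by the uncurried terminal $\kappa$. Indeed, take a closed instance with $d_j\Vdash_\beta\later B_j$ for all $j$. Then $(\kappa(\vec d),\sem H)\in D(I_\gamma)$ for every $\gamma<\beta$, so this pair lies in $I_\beta$.

Substituting these realisers, we obtain a closed term of type $o$ whose value $d$ satisfies $(d,\sem A)\in I_\alpha$ for all $\alpha$. So $d$ is a derivation of $\sem A$. The term uses $Y$ only at the types of L\"ob formulae, and Lemma~\ref{lem:scheme} applies.
\end{proof}

The implications $\textup{(b)}\Rightarrow\textup{(c)}$ and $\textup{(d)}\Rightarrow\textup{(e)}$ hold by definition. This proves part~1 of Theorem~\ref{thm:main}.

\begin{example}
The only derivation of $p(F\cdot B)$ from~\eqref{eq:run} is the infinite word
\[
\kappa_F\,u_0\,\kappa_F\,u_1\,\kappa_F\,u_2\cdots,\qquad u_0=\kappa_B,\quad u_{n+1}=\kappa_T\,u_n\,u_n .
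\]
It is not ultimately periodic. On the other hand, consider a scheme of order $1$ with unary terminals. Each nonterminal either emits a fixed finite word and returns a fixed argument, or it never returns. In the second case it emits a fixed finite word and then calls a fixed nonterminal that never returns. So every infinite word that such a scheme generates is ultimately periodic. By Theorem~\ref{thm:sound}, the order $2$ in Example~\ref{ex:run} cannot be lowered, in CUP or in $\iFOL$.
\end{example}

\subsection{Completeness for Kinded Programs}\label{sec:complete}

\emph{Kinds} are given by $\sigma::=*\mid\sigma\to\sigma$. In this subsection, $\Sigma$ may contain a distinguished binary symbol $\cdot$, which associates to the left. Every other symbol $f$, of arity $n$, has a kind $\sigma_1\to\dots\to\sigma_n\to\tau$. Every predicate is unary and has a kind.

\emph{Kinded terms} are built from variables with kinds by two rules. The term $f(t_1,\dots,t_n)$ has kind $\tau$ if each $t_j$ has kind $\sigma_j$. The term $t\cdot s$ has kind $\tau$ if $t$ has kind $\sigma\to\tau$ and $s$ has kind $\sigma$. An atom $q(t)$ is kinded if $t$ has the kind of $q$. All these terms have type $\iota$, and kinds play no role in the calculi or in $\M$. For $i\ge n$ we abbreviate
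\[
f[t_1,\dots,t_i]=f(t_1,\dots,t_n)\cdot t_{n+1}\cdots t_i .
\]

\begin{definition}\label{def:kinded}
A program is \emph{kinded} if each of its clauses satisfies three conditions.
\begin{enumerate}[nosep]
\item Its variables can be given kinds that make all its atoms kinded.
\item Its head is $q(x)$, or $q(f[x_1,\dots,x_i])$ with distinct variables $x_j$.
\item All its variables occur in its head.
\end{enumerate}
To allow infinite terms in goals, we admit a finite set $\mathcal N$ of \emph{defined symbols}. These are closed guarded base terms $N$ that take $n\geq0$ arguments of type $\iota$, and that are given kinds and used like $n$-ary function symbols. We require that $N(\vec y)\equiv f[\vec u]$ for some $f\in\Sigma\setminus\{\cdot\}$, where $f[\vec u]$ is a kinded term over $\Sigma$, $\mathcal N$ and $\vec y$, of the same kind as $N(\vec y)$.

A closed atom $A$ is \emph{kinded} if it is a kinded atom over $\Sigma\cup\mathcal N$ for some such $\mathcal N$. The \emph{order} of $P$ and $A$ is the largest order of the kind of a symbol in $\Sigma\cup\mathcal N$.
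\end{definition}

Clauses may overlap, and no termination or productivity condition is imposed on them. The programs for natural numbers, streams and type classes in~\cite{BKL} are kinded, as are the three clauses of its Table~1. Examples of defined symbols are $\fix x.\,\sy{scons}(0,x)$ and the irregular $\fix f.\,\lambda x.\,\sy{scons}(x,f(s(x)))$.

\begin{theorem}\label{thm:complete}
Let $P$ be kinded and fix $\mathcal N$, with all symbols of order at most $k$, where $k\ge1$. There is a finite set $\Phi\subseteq G_k(\Phi)$ such that $\Phi\vdash A$ for every closed kinded atom $A$ over $\Sigma\cup\mathcal N$ that holds in $\M$.
\end{theorem}

Thus a single cut formula serves all goals. In the rest of this subsection, $g$ ranges over $(\Sigma\setminus\{\cdot\})\cup\mathcal N$, and terms and atoms are kinded.

\paragraph{Bodies.}
Consider an atom $q(g[\vec x])$ with distinct variables $\vec x$. Write $g[\vec x]\equiv f[u_1,\dots,u_r]$ with $f\in\Sigma$, by unfolding $g$ if it is a defined symbol. Take a clause with head $q(y)$ and substitute $g[\vec x]$ for $y$, or take a clause with head $q(f[y_1,\dots,y_r])$ and substitute each $u_j$ for $y_j$. We call the resulting set of premises a \emph{body} of $q(g[\vec x])$. It consists of kinded atoms with variables among $\vec x$.

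For closed $\vec s$, the left spine of the tree $\sem{g[\vec s]}$ determines $f$ and $r$. So no other head matches this tree, and matching determines the whole instance of the clause. Therefore:
\begin{equation}\label{eq:invert}
\text{if $q(g[\vec s])$ holds in $\M$, then all atoms of some body hold in $\M$ under $[\vec s/\vec x]$.}
\end{equation}

\paragraph{Properties.}
For each kind $\sigma$ we define a finite set $T_\sigma$ of \emph{properties}. It contains the predicates of kind $\sigma$. If $\sigma=\sigma_1\to\sigma_2$, it also contains a property $S\Rightarrow\eta$ for each $S\subseteq T_{\sigma_1}$ and $\eta\in T_{\sigma_2}$. A property $\eta$ and a term $t$ determine a coinduction goal $\eta(t)$. For a predicate this is the atom, and
\[
(S\Rightarrow\eta)(t)=\forall y.\ S(y)\to\eta(t\cdot y).
\]
Here $S(y)\to\chi$ is the iterated implication with antecedents $\eta'(y)$ for $\eta'\in S$. By induction, $\ord\eta(t)\le\ord\sigma$ for $\eta\in T_\sigma$. Sets of properties are applied to each other by
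\[
U\bullet V=\{\eta\mid(S\Rightarrow\eta)\in U\text{ for some }S\subseteq V\}.
\]

A \emph{candidate} for $g$ is a property $S_1\Rightarrow\dots\Rightarrow S_i\Rightarrow q$ of the kind of $g$, where $i$ is at least the arity of $g$. Its lemma is
\[
\forall x_1\dots x_i.\ S_1(x_1)\to\dots\to S_i(x_i)\to q(g[x_1,\dots,x_i]),
\]
which has order at most $k$. An \emph{environment} $\Theta$ assigns to each $g$ a set $\Theta_g$ of candidates, and $\Lem(\Theta)$ is the set of their lemmas. Given $\Theta$ and sets $S_j$ of properties for variables $x_j$, we define $\ty=\ty_{\Theta,\vec S}$ by
\[
\ty(x_j)=S_j,\qquad\ty(t\cdot s)=\ty(t)\bullet\ty(s),\qquad
\ty(g(t_1,\dots,t_n))=\Theta_g\bullet\ty(t_1)\bullet\dots\bullet\ty(t_n).
\]
Each use of $\bullet$ corresponds to an instantiation followed by modus ponens. So induction on $t$ gives
\begin{equation}\label{eq:typing}
\eta\in\ty_{\Theta,\vec S}(t)\quad\Longrightarrow\quad\Lem(\Theta),S_1(x_1),\dots,S_i(x_i)\vdash\eta(t).
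\end{equation}

Let $\Psi(\Theta)_g$ consist of the candidates $S_1\Rightarrow\dots\Rightarrow S_i\Rightarrow q$ for which $q(g[\vec x])$ has a body all of whose atoms $q'(t)$ satisfy $q'\in\ty_{\Theta,\vec S}(t)$. The operator $\Psi$ is monotone. By~\eqref{eq:typing} and Definition~\ref{def:cup},
\begin{equation}\label{eq:guard}
\Lem(\Psi(\Theta))\subseteq G_k(\Lem(\Theta)).
\end{equation}
It remains to find a fixed point of $\Psi$ that is large enough. We do so with a logical relation.

\begin{definition}
We define, by recursion on $\sigma$, when $U\subseteq T_\sigma$ \emph{covers} a closed term $t$ of kind $\sigma$. The condition is that, for all $i\ge0$ and all $V_1,\dots,V_i$ covering closed terms $s_1,\dots,s_i$,
\[
q(t\cdot s_1\cdots s_i)\text{ holds in }\M\quad\Longrightarrow\quad q\in U\bullet V_1\bullet\dots\bullet V_i .
\]
An environment $\Theta$ is \emph{adequate} if, for every $g$, every $i$ that is at least its arity, and all $V_1,\dots,V_i$ covering $s_1,\dots,s_i$,
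\[
q(g[s_1,\dots,s_i])\text{ holds in }\M\quad\Longrightarrow\quad q\in\Theta_g\bullet V_1\bullet\dots\bullet V_i .
\]
\end{definition}

\begin{lemma}\label{lem:adequate}
Let $\Theta$ be adequate.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If each $V_j$ covers $s_j$, then $\ty_{\Theta,\vec V}(t)$ covers $t[\vec s/\vec x]$, for every term $t$ with variables among $\vec x$.
\item The environment $\Psi(\Theta)$ is adequate.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $t$. For a variable, the claim is the assumption. For an application, note that if $U$ covers $t'$ and $V$ covers $s'$, then $U\bullet V$ covers $t'\cdot s'$ by definition. For $g(t_1,\dots,t_n)$, apply adequacy to the instances of $t_1,\dots,t_n$, which are covered by the induction hypothesis, followed by any further covered arguments.

(ii) Let each $V_j$ cover $s_j$, and let $q(g[\vec s])$ hold in $\M$. By~\eqref{eq:invert}, there is a body all of whose atoms $q'(t)$ hold under $[\vec s/\vec x]$. By (i), and the case $i=0$ of covering, each of them satisfies $q'\in\ty_{\Theta,\vec V}(t)$. So $V_1\Rightarrow\dots\Rightarrow V_i\Rightarrow q$ belongs to $\Psi(\Theta)_g$. Hence $q\in\Psi(\Theta)_g\bullet V_1\bullet\dots\bullet V_i$.
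\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The environment $\Theta^0$ of all candidates is adequate, since it contains every $V_1\Rightarrow\dots\Rightarrow V_i\Rightarrow q$. The environments $\Theta^{n+1}=\Psi(\Theta^n)$ form a decreasing sequence, and they are adequate by Lemma~\ref{lem:adequate}(ii). There are finitely many candidates, so the sequence reaches an adequate fixed point $\Theta$.

Put $\Phi=\Lem(\Theta)$. Then $\Phi\subseteq G_k(\Phi)$ by~\eqref{eq:guard}. If a closed atom $q(t)$ holds in $\M$, then $q\in\ty_\Theta(t)$ by Lemma~\ref{lem:adequate}(i), and $\Phi\vdash q(t)$ by~\eqref{eq:typing}.
\end{proof}

This gives $\textup{(e)}\Rightarrow\textup{(a)}$, and with it part~2 of Theorem~\ref{thm:main}. The proof computes $\Phi$ from $P$ and the equations of the defined symbols. It quantifies only over $\iota$, so it stays within the first-order hereditary Harrop fragment of CUP, with fixed point terms if $\mathcal N\ne\emptyset$.

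\subsection{Optimality of the Order and of the Kinding Condition}

We use the following result of Kartzow and Parys~\cite[Cor.~1.2]{KP}: \emph{for every $k$, some tree is generated by a recursion scheme of order $k+1$ but by no scheme of order $k$.}

\begin{theorem}\label{thm:strict}
For every $k\ge1$, there are a kinded program $P$ and a finite kinded atom $A$, of order $k+1$, such that $P\vdash^{k+1}_{\mathrm{CUP}}A$, while every $\iFOL$ proof of $A$ from $\gP$ has a L\"ob formula of order greater than $k$. In particular, $P\cupk A$ fails.
\end{theorem}

\begin{proof}
Let $\mathcal G$ be a scheme of order $k+1$ whose tree is generated by no scheme of order at most $k$. Take its terminals and nonterminals as constants, with their types as kinds, and write application with $\cdot$. Let $p$ be a predicate of kind $*$. For each rule $F\,\vec x=t_F$ and each terminal $a$ of rank $m$, the program $P$ has the clauses
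\[
\kappa_F:\ \forall\vec x.\ p(t_F)\to p(F[\vec x]),\qquad
\kappa_a:\ \forall\vec x.\ p(x_1)\land\dots\land p(x_m)\to p(a[\vec x]).
\]
This program is kinded of order $k+1$. For each closed term $t$ of kind $*$, the atom $p(t)$ matches exactly one head, in exactly one way, and the resulting premises are again of this form. So $A=p(S)$ has exactly one derivation $d$. By Theorem~\ref{thm:complete}, $P\vdash^{k+1}_{\mathrm{CUP}}A$.

Let $h$ be the least continuous map on partial trees with
\[
h(\bot)=\bot,\qquad h(\kappa_F(d'))=h(d'),\qquad h(\kappa_a(d_1,\dots,d_m))=a(h(d_1),\dots,h(d_m)).
\]
The tree $d$ records the outermost rewriting of $S$, so $h(d)$ is the tree generated by $\mathcal G$.

Suppose that a scheme of order at most $k$ generates $d$. In its rules, replace each $\kappa_a$ by $a$, and each $\kappa_F$ by a new nonterminal $I$ with the rule $I\,x=x$. The new scheme has order at most $k$, because $k\ge1$. It generates $h(d)$, because $h$ is a strict continuous homomorphism between the two interpretations of the terminals. This contradicts the choice of $\mathcal G$. So (d) fails for $k$, and Theorems~\ref{thm:sound} and~\ref{thm:reverse} give the claim.
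\end{proof}

This proves part~3 of Theorem~\ref{thm:main}. Part~4 follows from a routine encoding of counter machines.

\begin{proposition}
There is a program with one unary predicate that satisfies conditions 2 and 3 of Definition~\ref{def:kinded}, and for which the finite atoms in $\M$ are not recursively enumerable. Hence no calculus with a recursively enumerable set of theorems is sound and complete for this program.
\end{proposition}

\begin{proof}
Take a two-counter machine for which it is undecidable whether it halts from the initial state $l_0$ with counters $(n,0)$~\cite{Min}. We use constants $Z$ and $C$, and constants $l$ and $\hat l$ for each state $l$. Numerals are $\underline 0=Z$ and $\underline{n+1}=C\cdot\underline n$. Leaving quantifiers implicit, the program contains
\[
p(z)\to p(Z[z,s]),\qquad p(s\cdot x)\to p(C[x,z,s]),\qquad p(l[x,y])\to p(\hat l[y,x]).
\]
If $l$ increments the first or the second counter and moves to $l'$, we add, respectively,
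\[
p(l'[C\cdot x,y])\to p(l[x,y])\qquad\text{or}\qquad p(l'[x,C\cdot y])\to p(l[x,y]).
\]
If $l$ moves to $l'$ when the first or the second counter is zero, and otherwise decrements that counter and moves to $l''$, we add, respectively,
\[
p\bigl(x\cdot l'[Z,y]\cdot(\widehat{l''}\cdot y)\bigr)\to p(l[x,y])\qquad\text{or}\qquad
p\bigl(y\cdot l'[x,Z]\cdot(l''\cdot x)\bigr)\to p(l[x,y]).
\]
No clause has a halting state $l$ as its head symbol. Resolution from $p(l[\underline m,\underline n])$ is deterministic, and it simulates each machine step by one to three resolution steps. There are no facts, so $p(l_0[\underline n,Z])\in\M$ exactly when the machine runs forever from $(n,0)$. The set of such $n$ is not recursively enumerable.
\end{proof}

\section{Conclusion, Related Work and Open Problems}

On kinded programs, CUP with one cut, the logic $\iFOL$ and the complete Herbrand model agree on all kinded atoms. The order of the kinds is the exact worst-case order of the lemma that is needed. On arbitrary programs, CUP with one cut matches L\"ob induction on $\later$-free formulae at every order, and neither calculus can prove an atom unless one of its derivations is generated by a recursion scheme.

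\paragraph{Related Work.}
The closest earlier results are the soundness theorems of~\cite{BKL} and the failure of cut elimination in~\cite{KRB}. Theorem~\ref{thm:strict} extends the latter phenomenon from cut-free proofs to proofs with cuts of any fixed order. Fu et al.~\cite{FKSP} attach recursive proof terms to coinductive Horn lemmas. Farka, Komendantskaya and Hammond~\cite{FKH} prove that method sound and establish incompleteness results for it. Our program~\eqref{eq:run} shows that no choice of Horn lemmas makes it complete, even for well-kinded instance declarations.

The realisability argument in Theorem~\ref{thm:sound} follows Nakano's reading of $\later$ as approximation~\cite{Nak}, and it uses the ordinal-indexed chain of~\cite{BKL}. Recursion schemes have been extracted from proofs before, by Afshari, Hetzl and Leigh~\cite{AHL}, in order to compute Herbrand disjunctions.

Kinded programs are close to recursion schemes combined with alternating safety automata. That their models are decidable is therefore essentially known from higher-order model checking~\cite{Ong,KO}. The properties and the greatest fixed point in Section~\ref{sec:complete} are adapted from Kobayashi~\cite{Kob}, and Aehlig~\cite{Aeh} gave a related finite semantics. The point of Theorem~\ref{thm:complete} is that the resulting certificate is already a proof in CUP.

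\paragraph{Open Problems.}
We have not settled whether CUP with cut proves every atom that $\iFOL$ proves from an arbitrary program. Lemma~\ref{lem:truth} does not apply to L\"ob formulae that contain $\later$. Erasing the modality does not help either: $(\later p\to p)\to p$ is provable, whereas $(p\to p)\to p$ is equivalent to $p$. By Theorems~\ref{thm:reverse} and~\ref{thm:complete}, a counterexample would have to lie outside the kinded class and would need $\later$ inside a L\"ob formula. It would also be useful to know how far Theorem~\ref{thm:complete} extends to clauses with variables that do not occur in the head.

\begin{thebibliography}{99}\small
\bibitem{Aeh} K.~Aehlig. A finite semantics of simply-typed lambda terms for infinite runs of automata. \emph{Logical Methods in Computer Science} 3(3), 2007.
\bibitem{AHL} B.~Afshari, S.~Hetzl and G.~E. Leigh. Herbrand's theorem as higher order recursion. \emph{Annals of Pure and Applied Logic} 171(6), 2020.
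\bibitem{BKL} H.~Basold, E.~Komendantskaya and Y.~Li. Coinduction in uniform: Foundations for corecursive proof search with Horn clauses. In \emph{ESOP}, 2019. arXiv:1811.07644.
\bibitem{DAZ} F.~Dagnino, D.~Ancona and E.~Zucca. Flexible coinductive logic programming. \emph{Theory and Practice of Logic Programming} 20(6), 2020.
\bibitem{FKH} F.~Farka, E.~Komendantskaya and K.~Hammond. Coinductive soundness of corecursive type class resolution. In \emph{LOPSTR}, 2016. arXiv:1608.05233.
\bibitem{FF} F.~Ferreira and G.~Ferreira. Atomic polymorphism. \emph{Journal of Symbolic Logic} 78(1), 2013.
\bibitem{FKSP} P.~Fu, E.~Komendantskaya, T.~Schrijvers and A.~Pond. Proof relevant corecursive resolution. In \emph{FLOPS}, 2016. arXiv:1511.09394.
\bibitem{KP} A.~Kartzow and P.~Parys. Strictness of the collapsible pushdown hierarchy. In \emph{MFCS}, 2012. arXiv:1201.3250.
\bibitem{Kob} N.~Kobayashi. Types and higher-order recursion schemes for verification of higher-order programs. In \emph{POPL}, 2009.
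\bibitem{KO} N.~Kobayashi and C.-H.~L. Ong. A type system equivalent to the modal mu-calculus model checking of higher-order recursion schemes. In \emph{LICS}, 2009.
\bibitem{KRB} E.~Komendantskaya, D.~Rozplokhas and H.~Basold. The new normal: We cannot eliminate cuts in coinductive calculi, but we can explore them. \emph{Theory and Practice of Logic Programming} 20(6), 2020. arXiv:2008.03714.
\bibitem{MNPS} D.~Miller, G.~Nadathur, F.~Pfenning and A.~Scedrov. Uniform proofs as a foundation for logic programming. \emph{Annals of Pure and Applied Logic} 51, 1991.
\bibitem{Min} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Nak} H.~Nakano. A modality for recursion. In \emph{LICS}, 2000.
\bibitem{Ong} C.-H.~L. Ong. On model-checking trees generated by higher-order recursion schemes. In \emph{LICS}, 2006.
\bibitem{SW} S.~Salvati and I.~Walukiewicz. Recursive schemes, Krivine machines, and collapsible pushdown automata. In \emph{Reachability Problems}, 2012.
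\end{thebibliography}

\end{document}
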